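\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{construction}[equation]{Lemma/Construction}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{fact}[equation]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ri}{\mathrel{\mathrm R_i}}
\newcommand{\rest}{\mathord{\restriction}}

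\title{A short proof of the second ordering of Cicho\'n's maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35}
\keywords{Cicho\'n's diagram, finite support iteration, ultrafilter limits, elementary submodels}

\begin{document}

\begin{abstract}
We give a short proof of the consistency of
\begin{multline*}
\aleph_1<\add(\cN)<\add(\cM)=\fb<\cov(\cN)<\non(\cM)<\\
<\cov(\cM)<\non(\cN)<\cof(\cM)=\fd<\cof(\cN)<2^{\aleph_0},
\end{multline*}
a theorem of Kellner, Shelah and T\u{a}nasie. Ultrafilters and classical forcing notions take the place of finitely additive measures and creature forcing. Neither large cardinals nor GCH are used.
\end{abstract}

\maketitle

\section*{Introduction}

Figure~\ref{fig:cichon} shows Cicho\'n's diagram. Its arrows are inequalities provable in ZFC, and two of its entries are determined by the others: $\add(\cM)=\min(\fb,\cov(\cM))$ and $\cof(\cM)=\max(\fd,\non(\cM))$. See~\cite{BJ} for this and for general background.

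\begin{figure}[ht]
\[
\xymatrix@=2.5ex{
& \cov(\cN)\ar[r] & \non(\cM)\ar[r] & \cof(\cM)\ar[r] & \cof(\cN)\ar[r] & 2^{\aleph_0}\\
& & \fb\ar[r]\ar[u] & \fd\ar[u]\\
\aleph_1\ar[r] & \add(\cN)\ar[r]\ar[uu] & \add(\cM)\ar[r]\ar[u] & \cov(\cM)\ar[r]\ar[u] & \non(\cN)\ar[uu]
}
\]
\caption{Cicho\'n's diagram.}\label{fig:cichon}
\end{figure}

The first model with ten different values~\cite{GKS} has $\cov(\cN)<\fb$. Kellner, Shelah and T\u{a}nasie~\cite{KST} forced
\begin{equation}\tag{left}\label{eq:left}
\aleph_1<\add(\cN)<\add(\cM)=\fb<\cov(\cN)<\non(\cM)<\cov(\cM)=2^{\aleph_0},
\end{equation}
and used four strongly compact cardinals to extend this to the order displayed in the abstract. Their hypotheses were weakened in~\cite{note}, and the large cardinals were removed in~\cite{GKMS}. We reprove both results of~\cite{KST}, for arbitrary regular values (Theorem~\ref{thm:main}). Our contribution is the proof.

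\medskip
\textbf{The left hand side.}
As in~\cite{JS,Br}, one iterates restrictions of the classical forcings to small models. The difficulty is to keep $\fb$ small. Goldstern, Mej\'ia and Shelah~\cite{GMS} handled restrictions of eventually different forcing by building chains of ultrafilters along the iteration. There is one chain for each of a small number of ``guardrails'' (the term is from~\cite{GKS}). A chain has to serve many sequences of conditions at once, and random forcing is not known to permit this. For this reason~\cite{KST} uses the finitely additive measures of~\cite{Sh}. These in turn require a creature forcing in place of eventually different forcing, and a further preservation theory for $\cov(\cN)$. The later accounts~\cite{CMU,anatomy} also work with measures.

Our main observation is that, at a random coordinate, a chain need serve only \emph{one} sequence. The number of guardrails does not have to be below the intended value of $\fb$. It can be as large as the restricted random forcings themselves, and then a guardrail can name an entire sequence of random conditions. Formally, a guardrail becomes a function of two variables: the coordinate of the iteration and the position in the sequence. With this change the ultrafilter method of~\cite{GMS} proves~\eqref{eq:left}.

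The limits we use go back to a compactness argument of Miller~\cite{Mi}, and their existence is essentially the ultrafilter-linkedness of~\cite{vert,BCM}. The closest earlier use of ultrafilters that we know is in~\cite{BCM}, where a matrix iteration gives $\fb<\cov(\cN)=\non(\cM)<\cov(\cM)$. Shelah also remarks in~\cite{Sh} that ultrafilters suffice to avoid dominating reals in his iteration of restricted random forcings. We keep the other three characteristics small by the same $\Delta$-system argument as $\fb$. This is a direct form of the ideas in~\cite{JS,Br,Ka}, and no preservation theorems are needed.

\medskip
\textbf{The whole diagram.}
Following~\cite{GKMS}, we intersect the forcing with a $\sigma$-closed elementary submodel $N$. We choose the cardinals of the initial forcing to be consecutive. Then eight cofinalities of $N$ determine the outcome, and neither higher closure of the models nor ``cones of bounds'' are needed.

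Besides textbook facts on forcing and cardinal arithmetic, we quote only the classical characterizations in Fact~\ref{fact:char} and the Engelking--Kar\l owicz theorem (Fact~\ref{fact:EK}).

\section{The single forcings and their ultrafilter limits}

Throughout, $\chi$ is a sufficiently large regular cardinal. A model is \emph{$\sigma$-closed} if it contains all its countable subsets. Stronger conditions are smaller, and ultrafilters are nonprincipal ultrafilters on $\omega$.

\subsection{Four relations}

For each $k$, let $(C^k_j)_{j\in\omega}$ list the clopen subsets of $2^\omega$ of measure at most $2^{-k}$. For $i=1,\dots,4$ we define a space $Y_i$, and sets $Z_i(y,k)\subseteq\omega$ for $y\in Y_i$ and $k\in\omega$:
\[
\begin{array}{c|c|c|c}
i&Y_i&Z_i(y,k)&(\fb_i,\fd_i)\\ \hline
1&\prod_k[\omega]^{\le k}&y(k)&(\add(\cN),\cof(\cN))\\
2&\omega^\omega&\{j: j\le y(k)\}&(\fb,\fd)\\
3&2^\omega&\{j: y\notin C^k_j\}&(\cov(\cN),\non(\cN))\\
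4&\omega^\omega&\{j: j\ne y(k)\}&(\non(\cM),\cov(\cM))
\end{array}
\]
For $x\in\omega^\omega$ and $y\in Y_i$, write $x\Ri y$ (``$y$ bounds $x$'') if $x(k)\in Z_i(y,k)$ for all but finitely many $k$. Let $\fb_i$ be the least size of a subset of $\omega^\omega$ with no common bound. Let $\fd_i$ be the least size of a subset of $Y_i$ containing a bound for each $x\in\omega^\omega$.

\begin{fact}\label{fact:char}
The pairs $(\fb_i,\fd_i)$ are as in the table.
\end{fact}

For $i=2$ this is the definition. For $i=1,4$ these are the characterizations of Bartoszy\'nski and Miller, see~\cite[2.3.9, 2.4.1, 2.4.7]{BJ}. For $i=3$, the set of $y$ not bounding $x$ is the null set $\limsup_k C^k_{x(k)}$, and every null set lies in one of this form. (Cover it infinitely often by clopen sets of total measure at most $1$, and group these into finite blocks so that block $k$ has measure at most $2^{-k}$.)

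\subsection{Partial forcings}

\begin{definition}
We use five classical ccc forcings. Each condition has a \emph{shape}, taken from a fixed countable set.
\begin{itemize}
\item $\bS_0=\omega^{<\omega}$ is Cohen forcing. A condition is its own shape.
\item $\bS_3$ is random forcing: the Borel subsets of $2^\omega$ of positive measure, ordered by inclusion. The shape of $a$ is the least $m\ge1$ such that $a$ has measure at least $1/m$.
\item $\bS_1$, $\bS_2$, $\bS_4$ are localization, Hechler and eventually different forcing. A condition of $\bS_i$ is a pair $(s,F)$, where $s$ is a finite initial segment of an element of $Y_i$ and $F\subseteq\omega^\omega$ is finite. For $i=1$ we require $|F|\le|s|$. We set $(t,F')\le(s,F)$ if $t\supseteq s$, $F'\supseteq F$, and
\[
x(k)\in Z_i(t,k)\quad\text{for all $x\in F$ and $|s|\le k<|t|$}.
\]
(For these $i$, the set $Z_i(y,k)$ depends only on $y(k)$.) The shape of $(s,F)$ is $(s,|F|)$.
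\end{itemize}
\end{definition}

\begin{lemma}\label{lem:partial}
Let $M\prec H(\chi)$ and $Q=\bS_i\cap M$.
\begin{enumerate}[(a)]
\item A finite subset of $Q$ with a lower bound in $\bS_i$ has one in $Q$. In particular $Q$ is ccc.
\item If $i\ge1$, then $Q$ adds a $y\in Y_i$ such that $x\Ri y$ for all $x\in\omega^\omega\cap M$.
\item If $i\in\{2,4\}$, finitely many conditions of the same shape have a common lower bound. If each of them is compatible with $b\in Q$, they have one below $b$.
\item If $i=3$, then among $n$ conditions of shape $m$ (repetitions allowed), at least $n/m$ have a common lower bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) holds by elementarity, and it reduces (c) and (d) to statements about $\bS_i$.

(b) For $i\ne3$, let $y$ be the union of the generic stems. Any condition of $Q$ can be extended in $Q$ by lengthening its stem and then adding a given $x\in M$ to its second coordinate. For $i=3$, let $y$ be the real whose basic neighbourhoods are in the generic filter. If $a\in Q$, $x\in M$ and $n$ is large, then $a\setminus\bigcup_{k\ge n}C^k_{x(k)}$ is in $Q$ and forces $x\Ri y$.

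(c) Take the longest stem involved and the union of the second coordinates.

(d) The sum of the $n$ indicator functions has integral at least $n/m$. So it is at least $n/m$ on a set of positive measure.
\end{proof}

\subsection{Limits}

\begin{definition}
Let $U$ be an ultrafilter and $\bar a=(a_\ell)_{\ell\in\omega}$ a sequence in a forcing $Q$. We call $b\in Q$ a \emph{$U$-limit} of $\bar a$ if each $b'\le b$ is compatible with $a_\ell$ for $U$-almost all $\ell$.
\end{definition}

Any condition below a $U$-limit is again a $U$-limit. A constant sequence has its value as a $U$-limit.

\begin{lemma}\label{lem:limit}
Let $i\in\{3,4\}$, let $\bar a$ be a sequence in $\bS_i$ of constant shape, and assume $\bar a,U\in M\prec H(\chi)$. Then $\bar a$ has a $U$-limit in $\bS_i\cap M$.
\end{lemma}

\begin{proof}
By elementarity it is enough to find a $U$-limit in $\bS_i$.

Let $i=3$, with shape $m$. Let $I$ consist of the Borel sets whose intersection with $a_\ell$ is null for $U$-almost all $\ell$. Then $I$ is closed under finite unions, and its members have measure at most $1-1/m$. Take an increasing sequence in $I$ whose measures tend to the supremum of the measures of members of $I$. Let $b$ be the complement of its union. Then $b$ has measure at least $1/m$. No positive subset of $b$ is in $I$, since otherwise the supremum would be exceeded. So $b$ is a $U$-limit.

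Let $i=4$ and $a_\ell=(s,\{x^j_\ell:j<m\})$. Let $x^j(k)$ be the value that $x^j_\ell(k)$ takes for $U$-almost all $\ell$, if there is such a value, and $0$ otherwise. Set $b=(s,\{x^j:j<m\})$, and suppose $(t,F)\le b$. For $j<m$ and $|s|\le k<|t|$ we have $t(k)\ne x^j(k)$, hence $t(k)\ne x^j_\ell(k)$ for $U$-almost all $\ell$. There are only finitely many such pairs $(j,k)$. So for $U$-almost all $\ell$, the condition $(t,F\cup\{x^j_\ell:j<m\})$ is below both $(t,F)$ and $a_\ell$.
\end{proof}

\section{The forcing for the left hand side}\label{sec:left}

\subsection{The iteration}

\begin{assumption}\label{asm}
$\theta_0$ is an infinite cardinal with $\theta_0^{\aleph_0}=\theta_0$, and $\theta_n=\theta_0^{+n}$ for $n\le8$. Moreover $2^{\theta_4}\ge\theta_8$.
\end{assumption}

By Hausdorff's formula, $\theta_n^{\aleph_0}=\theta_n$ for all $n\le 8$. The sizes of our iterands will be bounded by
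\[
\mu_0=\mu_1=\theta_0,\qquad\mu_2=\theta_2,\qquad\mu_3=\theta_4,\qquad\mu_4=\theta_6.
\]
The iteration has length $\delta=\theta_8+\theta_8$. Set $S^0=\theta_8$, and split $\delta\setminus S^0$ into unbounded sets $S^1,\dots,S^4$.

By induction on $n$, the set $[\theta_n]^{\le\mu_i}$ has a cofinal subset of size at most $\theta_n$. So we can fix sets $w_\alpha\subseteq\delta\times\theta_8$, with $|w_\alpha|\le\mu_i$ for $\alpha\in S^i$, such that for $i=1,\dots,4$:
\begin{equation}\label{eq:book}
\text{each $w\in[\delta\times\theta_8]^{\le\mu_i}$ is a subset of $w_\alpha$ for unboundedly many $\alpha\in S^i$.}
\end{equation}

\begin{fact}[\cite{EK}]\label{fact:EK}
If $\mu^{\aleph_0}=\mu$ is infinite and $|J|\le2^\mu$, there is a family of at most $\mu$ functions $J\to\mu$ such that every countable partial function from $J$ to $\mu$ is extended by a member of the family.
\end{fact}

Fix such a family $H^*$ for $J=\delta\times\omega$ and $\mu=\mu_3$. Its members are the \emph{guardrails}.

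Names for reals are always nice names, each given by countably many maximal antichains. We define a finite support ccc iteration $(P_\alpha,Q_\alpha)_{\alpha<\delta}$ with $|P_\alpha|\le\theta_8$. At the same time we choose $P_\alpha$-names $U^h_\alpha\in H(\chi)$ for ultrafilters, for $h\in H^*$ and $\alpha\le\delta$. The choice of these names is described in~\ref{constr}. We write $G_\alpha$ for the $P_\alpha$-generic filter and $G(\alpha)$ for the $Q_\alpha$-generic filter.

\begin{definition}\label{def:iteration}
Let $\alpha\in S^i$, and assume that $P_\alpha$ and $(U^h_\alpha)_{h\in H^*}$ are given.
\begin{enumerate}[(1)]
\item List the $P_\alpha$-names for elements of $\omega^\omega$ as $(x_{\alpha,\xi})_{\xi<\theta_8}$.
\item Choose a $\sigma$-closed $N_\alpha\prec H(\chi)$ of size $\mu_i$ which contains $P_\alpha$ and all $x_{\beta,\xi}$ with $(\beta,\xi)\in w_\alpha$ and $\beta\le\alpha$. If $i\ge3$, require also that $U^h_\alpha\in N_\alpha$ for all $h\in H^*$. This is possible because $|H^*|\le\mu_3$.
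\item In $V[G_\alpha]$ we have $N_\alpha[G_\alpha]\prec H(\chi)$. Set $Q_\alpha=\bS_i\cap N_\alpha[G_\alpha]$.
\item Let $D_\alpha$ be the set of $P_\alpha$-names $a\in N_\alpha$ such that the trivial condition forces $a\in\bS_i$ and decides the shape of $a$. For $i=0$ we just use the standard names for elements of $\omega^{<\omega}$.
\item Fix a \emph{labelling} $e_\alpha:D_\alpha\to\mu_3$. If $i\le3$, it is injective. If $i=4$, two names get the same label iff they have the same shape.
\end{enumerate}
For $\alpha\le\delta$, the conditions of $P_\alpha$ are the finite partial functions $p$ on $\alpha$ with $p(\beta)\in D_\beta$ for all $\beta\in\dom p$. We set $q\le p$ if $\dom q\supseteq\dom p$ and $q\rest\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta\in\dom p$.
\end{definition}

Every element of $Q_\alpha$ is the value of a name in $D_\alpha$: take any name for it in $N_\alpha$, and mix it with a fixed condition of the same shape. So this is a presentation of the usual finite support iteration. It is ccc by Lemma~\ref{lem:partial}(a). We will use the following properties.
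\begin{itemize}
\item Any restriction of a condition is a condition. We have $p\in G_\alpha$ iff $p(\beta)$ is evaluated into $G(\beta)$ for all $\beta\in\dom p$.
\item Conditions can be built \emph{coordinatewise}. If $q\in P_\alpha$ forces that some element of $Q_\alpha$ has a given property, then some $q'\le q$ forces this for a specific $a\in D_\alpha$, and we can append $a$ to $q'$.
\item By Lemma~\ref{lem:partial}(c) for $i=4$, and trivially for $i\le3$, the forcing $P_\alpha$ forces:
\begin{equation}\label{eq:label}
\parbox{0.75\textwidth}{Finitely many members of $D_\alpha$ with the same label have a common lower bound in $Q_\alpha$. If each of them is compatible with $b\in Q_\alpha$, they have one below $b$.}
\end{equation}
\end{itemize}

\subsection{The ultrafilters}

All sequences of conditions in this subsection belong to the ground model. We identify $a\in D_\alpha$ with the condition $\{(\alpha,a)\}$.

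\begin{definition}
A sequence $\bar p=(p_\ell)_{\ell\in\omega}$ of conditions \emph{follows} $h\in H^*$ if
\[
e_\alpha(p_\ell(\alpha))=h(\alpha,\ell)\quad\text{for all $\ell\in\omega$ and $\alpha\in\dom p_\ell$}.
\]
It is \emph{disjoint} if the sets $\dom p_\ell$ are pairwise disjoint. We write $W(\bar p)$ for the name of the set of all $\ell$ such that $p_\ell$ is in the generic filter.
\end{definition}

By the choice of $H^*$, every sequence follows some guardrail.

\begin{construction}\label{constr}
The names $U^h_\alpha$ can be chosen so that $P_\alpha$ forces:
\begin{enumerate}[(a)]
\item $U^h_\beta\subseteq U^h_\alpha$ for all $\beta<\alpha$.
\item $W(\bar r)\in U^h_\alpha$ for every disjoint sequence $\bar r$ in $P_\alpha$ that follows $h$.
\item If $\alpha=\beta+1$, if $\bar a$ is a sequence in $D_\beta$ that follows $h$, and if $G(\beta)$ contains a $U^h_\beta$-limit of $\bar a$, then $W(\bar a)\in U^h_\alpha$.
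\end{enumerate}
\end{construction}

\begin{proof}
Fix $h$ and omit it from the notation. Let $U_0$ be any ultrafilter. At each later stage it is enough to show that the required sets are forced to have the finite intersection property.

\textbf{Successor step, $\alpha=\beta+1$.}
Requirement (b) follows from (a) and the induction hypothesis. Indeed, at most one $r_\ell$ has $\beta$ in its domain, so $W(\bar r)$ and $W((r_\ell\rest\beta)_\ell)$ differ in at most one point.

For (a) and (c), work in $V[G_\beta]$. Let $X\in U_\beta$, let $\bar a^0,\dots,\bar a^{m-1}$ be sequences in $D_\beta$ following $h$, and let $b\in Q_\beta$ be a $U_\beta$-limit of each of them. Choose $\ell\in X$ such that $b$ is compatible with $a^j_\ell$ for all $j<m$. All the $a^j_\ell$ have label $h(\beta,\ell)$. By~\eqref{eq:label} they have a common lower bound below $b$, and it forces $\ell\in X\cap\bigcap_{j<m}W(\bar a^j)$. The same applies to every extension of $b$. So $b$ forces that this intersection is nonempty. Since $G(\beta)$ is a filter, this gives the finite intersection property.

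\textbf{Limit step.}
Suppose that $p\in P_\alpha$ forces $X\cap\bigcap_{j<m}W(\bar r^j)=\emptyset$, where the $\bar r^j$ are as in (b) and $X$ is in an earlier ultrafilter. We may assume that, for some $\beta<\alpha$, we have $p\in P_\beta$ and $X$ is a $P_\beta$-name for a member of $U_\beta$. Apply (b) at stage $\beta$ to the sequences $(r^j_\ell\rest\beta)_\ell$. This gives an $\ell$ and a $q\le p$ in $P_\beta$ such that
\[
q\Vdash\ell\in X\qquad\text{and}\qquad q\le r^j_\ell\rest\beta\ \text{ for all $j<m$}.
\]
At each coordinate $\gamma\ge\beta$, those $r^j_\ell(\gamma)$ that are defined have the same label $h(\gamma,\ell)$. By~\eqref{eq:label} we can extend $q$ coordinatewise to a condition below all $r^j_\ell$, $j<m$. That condition forces $\ell$ into the intersection, a contradiction.
\end{proof}

This completes the definition of $P=P_\delta$.

\subsection{Uniform \texorpdfstring{$\Delta$}{Delta}-systems}

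\begin{definition}
Let $1\le i\le4$. A sequence $(p_\ell)_{\ell\in\omega}$ in $P$ is \emph{$i$-uniform} if the domains form a $\Delta$-system, with root $\nabla$, and for each $\alpha\in\nabla$:
\begin{itemize}
\item the shape of $p_\ell(\alpha)$ does not depend on $\ell$, and
\item if $\alpha\in S^0\cup\dots\cup S^i$, then $p_\ell(\alpha)$ itself does not depend on $\ell$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:delta}
Let $\bar p$ be $i$-uniform.
\begin{enumerate}[(1)]
\item If $i=1$, then for every $n$, some $n$ of the $p_\ell$ have a common lower bound.
\item If $i=2$, then some condition forces that $W(\bar p)$ is infinite.
\item If $i=3$, then any finitely many $p_\ell$ have a common lower bound.
\item If $i=4$, then there is a condition $r$ such that each $q\le r$ is compatible with all but finitely many $p_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(4) Let $r$ be the common restriction of the $p_\ell$ to $\nabla$. If $q\le r$, then $\dom q\cap\dom p_\ell=\nabla$ for all but finitely many $\ell$. For such $\ell$, the union of $q$ and $p_\ell\rest(\delta\setminus\nabla)$ is below $q$ and $p_\ell$.

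(1) and (3). Let $L\subseteq\omega$ be finite. We go through $\bigcup_{\ell\in L}\dom p_\ell$ in increasing order and build a condition coordinatewise. On arriving at $\alpha$ we have a set $L'\subseteq L$, initially $L$, and a condition in $P_\alpha$ below $p_\ell\rest\alpha$ for all $\ell\in L'$.
\begin{itemize}
\item If $\alpha\notin\nabla$ or $\alpha\in S^0\cup\dots\cup S^i$, then at most one name occurs as $p_\ell(\alpha)$ for $\ell\in L'$. We append it, if there is one.
\item Otherwise, if $\alpha\in S^2\cup S^4$, we append a common lower bound given by Lemma~\ref{lem:partial}(c).
\item The remaining case is $i=1$ and $\alpha\in\nabla\cap S^3$. Let $m_\alpha$ be the common shape. By Lemma~\ref{lem:partial}(d), we can strengthen our condition to decide a subset of $L'$ of size at least $|L'|/m_\alpha$ on which the $p_\ell(\alpha)$ have a common lower bound. We replace $L'$ by this subset and append the bound.
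\end{itemize}
In the end $L'=L$ if $i=3$, and $|L'|\ge|L|/\prod_{\alpha\in\nabla\cap S^3}m_\alpha$ if $i=1$. The product does not depend on $L$, so both claims follow.

(2) Choose $h\in H^*$ such that $\bar p$ follows $h$. Set $r_\ell=p_\ell\rest(\delta\setminus\nabla)$, and set $\bar a^\alpha=(p_\ell(\alpha))_\ell$ for $\alpha\in\nabla$. The sequences $\bar r$ and $\bar a^\alpha$ follow $h$, the sequence $\bar r$ is disjoint, and it is forced that
\[
W(\bar p)=W(\bar r)\cap\bigcap_{\alpha\in\nabla}W(\bar a^\alpha).
\]
For each $\alpha\in\nabla$, it is forced that $\bar a^\alpha$ has a $U^h_\alpha$-limit in $Q_\alpha$. If $\alpha\in S^0\cup S^1\cup S^2$, this is because $\bar a^\alpha$ is constant. If $\alpha\in S^3\cup S^4$, then $U^h_\alpha\in N_\alpha$ by construction and $\bar a^\alpha\in N_\alpha$ by $\sigma$-closure, so Lemma~\ref{lem:limit} applies to $N_\alpha[G_\alpha]$.

Build coordinatewise a condition $q$ forcing that $G(\alpha)$ contains such a limit for each $\alpha\in\nabla$. By~\ref{constr}, $q$ forces that each of the finitely many sets on the right hand side is in $U^h_\delta$. So it forces $W(\bar p)\in U^h_\delta$.
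\end{proof}

\subsection{The left hand side}

For $\xi<\theta_8$, let $c_\xi$ name the Cohen real added at $\xi$.

\begin{theorem}\label{thm:left}
Under Assumption~\ref{asm}, $P$ is a ccc forcing of size $\theta_8$, and the following hold for $i=1,\dots,4$.
\begin{enumerate}[(A)]
\item For every set $X$ of at most $\mu_i$ names for elements of $\omega^\omega$, there is a name $y$ for an element of $Y_i$ such that $\Vdash x\Ri y$ for all $x\in X$.
\item For every name $y$ for an element of $Y_i$, all but at most $\mu_i$ many $\xi<\theta_8$ satisfy $\Vdash\lnot(c_\xi\Ri y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(A) Since $P$ is ccc and $\delta$ has cofinality $\theta_8$, all members of $X$ are $P_\beta$-names for a single $\beta<\delta$. By~\eqref{eq:book} there is an $\alpha\in S^i$ above $\beta$ with $X\subseteq N_\alpha$. Apply Lemma~\ref{lem:partial}(b) to $Q_\alpha$.

(B) Suppose not. Then for $\mu_i^+$ many $\xi$ there are $p^\xi\in P$ and $n^\xi\in\omega$ with
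\[
p^\xi\Vdash c_\xi(k)\in Z_i(y,k)\text{ for all }k\ge n^\xi.
\]
We may assume that $p^\xi(\xi)$ is defined and has length at least $n^\xi$. Recall that there are countably many shapes, and that $|D_\alpha|\le\mu_i$ for $\alpha\in S^0\cup\dots\cup S^i$. So the $\Delta$-system lemma and the pigeonhole principle give distinct $\xi_0,\xi_1,\dots$ such that $(p^{\xi_\ell})_\ell$ is $i$-uniform, no $\xi_\ell$ is in the root, and $p^{\xi_\ell}(\xi_\ell)$ is the same $s\in\omega^{<\omega}$ for all $\ell$. Set $k=|s|$.

If $i\le3$, let $f:\omega\to\omega$ be the identity. If $i=4$, let $f$ take every value in $\omega$ infinitely often. Obtain $p_\ell$ from $p^{\xi_\ell}$ by extending the value $s$ at $\xi_\ell$ to $s^\frown f(\ell)$. Then $\bar p$ is still $i$-uniform, and
\[
p_\ell\Vdash f(\ell)\in Z_i(y,k).
\]
In each case this contradicts Lemma~\ref{lem:delta}.
\begin{itemize}
\item[$i=1$:] A lower bound of $k+1$ of the $p_\ell$ forces $|y(k)|>k$.
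\item[$i=2$:] Some condition forces $\ell\le y(k)$ for infinitely many $\ell$.
\item[$i=3$:] There is a finite $L$ with $\bigcup_{\ell\in L}C^k_\ell=2^\omega$. A lower bound of the $p_\ell$, $\ell\in L$, forces that $y$ is outside this union.
\item[$i=4$:] Let $q\le r$ force $y(k)=j$. Then $q$ is compatible with some $p_\ell$ such that $f(\ell)=j$, and this $p_\ell$ forces $y(k)\ne j$.\qedhere
\end{itemize}
\end{proof}

In particular $P$ forces $\fb_i=\mu_i^+$ and $\fd_i=2^{\aleph_0}=\theta_8$, which already gives~\eqref{eq:left}.

\section{Ten values}\label{sec:ten}

\begin{theorem}\label{thm:main}
Let $\aleph_1\le\lambda_1\le\lambda_2\le\dots\le\lambda_9$ be cardinals such that $\lambda_1,\dots,\lambda_8$ are regular and $\lambda_9^{\aleph_0}=\lambda_9$. Then some ccc forcing forces
\begin{gather*}
\add(\cN)=\lambda_1,\quad\add(\cM)=\fb=\lambda_2,\quad\cov(\cN)=\lambda_3,\quad\non(\cM)=\lambda_4,\\
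\cov(\cM)=\lambda_5,\quad\non(\cN)=\lambda_6,\quad\cof(\cM)=\fd=\lambda_7,\quad\cof(\cN)=\lambda_8,\quad2^{\aleph_0}=\lambda_9.
\end{gather*}
\end{theorem}

Under GCH, every uncountable regular $\lambda_9$ satisfies $\lambda_9^{\aleph_0}=\lambda_9$. So this contains the ten-value theorem of~\cite{KST}. The case $\lambda_5=\dots=\lambda_9$ contains their theorem on the left hand side.

We have to force $\fb_i=\lambda_i$ and $\fd_i=\lambda_{9-i}$ for $i=1,\dots,4$, and $2^{\aleph_0}=\lambda_9$. Set $\theta_0=\lambda_9$. Until the last step of the proof we assume $2^{\theta_4}\ge\theta_8$, so that the forcing $P$ of Theorem~\ref{thm:left} is available. Set
\[
(\kappa_1,\dots,\kappa_8)=(\lambda_1,\lambda_8,\ \lambda_2,\lambda_7,\ \lambda_3,\lambda_6,\ \lambda_4,\lambda_5).
\]
Thus $\kappa_{2i-1}=\lambda_i$ and $\kappa_{2i}=\lambda_{9-i}$. Since $\mu_i=\theta_{2i-2}$, we have
\begin{equation}\label{eq:kappa}
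\lambda_i\le\kappa_n\le\lambda_{9-i}\quad\text{whenever }\theta_n>\mu_i.
\end{equation}

\begin{lemma}\label{lem:model}
There is a $\sigma$-closed $N\prec H(\chi)$ of size $\theta_0$, with $\theta_0\subseteq N$ and containing $P$, $(c_\xi)_{\xi<\theta_8}$ and all $\theta_n$, such that for $n=1,\dots,8$ the set $N\cap\theta_n$ has a cofinal subset $T_n$ of order type $\kappa_n$.
\end{lemma}

\begin{proof}
Set $K_8=H(\chi)$. For $n=8,\dots,1$ we define $K_{n-1}\prec K_n$ and $T_n$. Inductively, $K_n$ is $\sigma$-closed, contains the listed parameters, and includes $\theta_n$ and all $T_m$ with $m>n$.

Choose an increasing sequence $(K^\zeta)_{\zeta<\kappa_n}$ of $\sigma$-closed elementary submodels of $K_n$ of size $\theta_{n-1}$ such that:
\begin{itemize}
\item $K^0$ contains the parameters, and includes $\theta_{n-1}$ and all $T_m$ with $m>n$;
\item $K^{\zeta+1}$ contains the ordinal $\tau_\zeta=\sup(K^\zeta\cap\theta_n)$, which is below $\theta_n$.
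\end{itemize}
This is possible since $\theta_{n-1}^{\aleph_0}=\theta_{n-1}$ and all $\kappa_m$ are at most $\theta_0$. Let $K_{n-1}$ be the union of the sequence. It has size $\theta_{n-1}$, and it is $\sigma$-closed because $\kappa_n$ is regular and uncountable. The set $T_n=\{\tau_\zeta:\zeta<\kappa_n\}$ has order type $\kappa_n$ and is a cofinal subset of $K_{n-1}\cap\theta_n$.

Finally let $N=K_0$. For each $n$ we have $T_n\subseteq N\subseteq K_{n-1}$, so $T_n$ is cofinal in $N\cap\theta_n$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $1\le i\le4$, and let $X\in N$ have size at most $\theta_8$. There is a family $\mathcal F\subseteq N\cap[X]^{\le\mu_i}$ of size at most $\lambda_{9-i}$ such that every subset of $X\cap N$ of size less than $\lambda_i$ is included in a member of $\mathcal F$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $|X|\le\mu_i$, take $\mathcal F=\{X\}$. Otherwise $|X|=\theta_n>\mu_i$ for some $n$, and $N$ contains a bijection $g:\theta_n\to X$. For $\tau\in T_n$, the set $g[\tau]$ is in $N$ and is smaller than $X$, so it has a family $\mathcal F_\tau$ as required. Let $\mathcal F=\bigcup_{\tau\in T_n}\mathcal F_\tau$.

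By~\eqref{eq:kappa}, $|\mathcal F|\le\lambda_{9-i}$. Also $X\cap N=g[N\cap\theta_n]$, and $\kappa_n\ge\lambda_i$ is regular. So each subset of $X\cap N$ of size less than $\lambda_i$ is included in some $g[\tau]$, and hence in a member of $\mathcal F_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P^*=P\cap N$. By elementarity, an antichain of $P^*$ is an antichain of $P$. So it is countable and belongs to $N$. If it is maximal in $P^*$, then by elementarity it is maximal in $P$. Hence $P^*$ is a ccc complete subforcing of $P$, and the $P^*$-names for reals are exactly the $P$-names for reals that lie in $N$. The relations $\mathrm R_i$ are Borel, so for such names $P$ and $P^*$ force the same instances of $x\Ri y$ and of its negation.

\textbf{Step 1: $2^{\aleph_0}=\lambda_9$.}
There are only $|N|=\lambda_9$ names for reals. The $c_\xi$ with $\xi<\theta_0$ are in $N$ and are forced to be distinct.

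\textbf{Step 2: $\fb_i\ge\lambda_i$ and $\fd_i\le\lambda_{9-i}$.}
Apply Lemma~\ref{lem:cover} to the set $X$ of all $P$-names for elements of $\omega^\omega$. By Theorem~\ref{thm:left}(A) and elementarity, for each $A\in\mathcal F$ there is a name $y_A\in N$ that is forced to bound all members of $A$. By the ccc, any set of fewer than $\lambda_i$ elements of $\omega^\omega$ in the $P^*$-extension is covered by the values of a ground model set of fewer than $\lambda_i$ names from $X\cap N$. So it is bounded by a single $y_A$. As $|\mathcal F|\le\lambda_{9-i}$, both inequalities follow.

\textbf{Step 3: $\fb_i\le\lambda_i$ and $\fd_i\ge\lambda_{9-i}$.}
Let $n\in\{2i-1,2i\}$, so that $\theta_n$ is regular and larger than $\mu_i$. Let $y\in N$ be a name for an element of $Y_i$. By Theorem~\ref{thm:left}(B) there is a $\tau<\theta_n$ such that $\Vdash\lnot(c_\xi\Ri y)$ whenever $\tau\le\xi<\theta_n$. By elementarity we find such a $\tau$ in $N$, and therefore in $T_n$.

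So in the $P^*$-extension, each $y\in Y_i$ bounds $c_\xi$ for only boundedly many $\xi\in T_n$. It follows that $\{c_\xi:\xi\in T_n\}$ has no common bound, and that fewer than $\kappa_n$ elements of $Y_i$ cannot provide bounds for all its members. Thus $\fb_i\le\kappa_n\le\fd_i$. Now recall that $\kappa_{2i-1}=\lambda_i$ and $\kappa_{2i}=\lambda_{9-i}$.

The values of $\add(\cM)$ and $\cof(\cM)$ follow from those of the other entries.

\textbf{Step 4: Removing the assumption $2^{\theta_4}\ge\theta_8$.}\footnote{The device in this step is not new. As we recall, its use with the submodel method is attributed to E.~Glazer by the authors of~\cite{GKMS}.}
Let $V'$ be obtained from $V$ by adding $(2^{\lambda_9})^{+8}$ Cohen subsets of $\lambda_9^+$, with conditions of size at most $\lambda_9$. This forcing adds no $\lambda_9$-sequences of ordinals and is $(2^{\lambda_9})^+$-cc. So in $V'$ the hypotheses on the $\lambda_i$ still hold, and $2^{\lambda_9^+}\ge\lambda_9^{+8}$. Steps 1--3, carried out in $V'$, give a ccc forcing $P^*$ of size at most $\lambda_9$ that forces the required values over $V'$.

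We may take the underlying set of $P^*$ to be a subset of $\lambda_9$. Then $P^*\in V$, and $P^*$ is ccc in $V$. Let $G$ be $P^*$-generic over $V'$, and hence over $V$. Every $\lambda_9$-sequence of reals in $V'[G]$ has a name coded by a subset of $\lambda_9$, and this name is in $V$. So $V[G]$ and $V'[G]$ have the same reals and the same $\lambda_9$-sequences of reals. They also have the same cardinals up to $\lambda_9$. As $2^{\aleph_0}=\lambda_9$ in $V'[G]$, the two models agree on all entries of the diagram. Since $G$ can be chosen to contain any given condition, $P^*$ forces the required values over $V$.
\end{proof}

\begin{remark}
Starting from GCH and taking $\lambda_i=\aleph_{i+1}$, we get the ten values $\aleph_1,\dots,\aleph_{10}$ in the order displayed in the abstract.
\end{remark}

\end{document}
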